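\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\R{{\bf R}}
\def\mA{{\bf A}}
\def\mB{{\bf B}}
\def\lA{{\mathcal A}}
\def\lE{{\mathcal E}}
\def\lM{{\mathcal M}}
\def\lN{{\mathcal N}}
\def\lX{{\mathcal X}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Observation of waves under several perturbations]{Observation of the Wave Equation under Several Uncertain Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recover the energy of a wave from its superposition with solutions of other equations. Lazar proved an estimate without a compact remainder for one perturbation with a proportional elliptic part, and left open the cases of several and of infinitely many perturbations. For time independent coefficients we prove the estimate for any finite number of perturbations with unrelated elliptic parts. The coefficients may be merely continuous, and only the main component has to be observable. For infinitely many perturbations the estimate holds outside a discrete set of weights. A smooth example shows that exceptional weights do occur.
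\end{abstract}

\subjclass[2020]{93B05, 93B07, 93C20, 35L05}
\keywords{averaged control, robust observability, analyticity in time}

\maketitle

\section{Introduction}

Averaged control \cite{Z-aver,LZ} seeks one input that steers the mean of a parameter dependent family of systems (see \cite{LL} for a survey). In the dual problem the initial energy has to be recovered from a weighted sum of solutions, measured on a subdomain. One summand can be regarded as the signal, and the others as its perturbations.

Two wave equations were treated in this way by Lazar and Zuazua \cite{LZ}, and superpositions of equations with constant coefficients by Zuazua \cite{Z}. Lazar \cite[Theorem 2.2]{L} considered an observable wave operator $\partial_t^2+\lA$ with continuous coefficients, and one perturbation governed by $\partial_t^k+c(x)\lA$. He obtained a strong observability inequality, that is, one without a compact remainder. For more than two components, and for infinitely many, he obtained the inequality with a remainder and left its removal open \cite[Remarks 3 and 4]{L}. Later results on larger systems ask either for a small perturbation of a Dirac mass \cite{LohZ}, or for smooth ordered metrics, geometric control of every component and a uniqueness hypothesis on eigenfunctions \cite{Niu}.

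Here we answer both questions for time independent coefficients. For finite systems the answer is positive (Theorem \ref{main}). The perturbations can be governed by arbitrary smooth operators, or by evolution operators with continuous coefficients under a mild condition on their mutual position. Their characteristic sets must avoid that of the main operator. For infinite systems the answer is positive outside a discrete set of weights (Theorem \ref{generic}), and negative in general (Theorem \ref{counter}).

The main point of the proof is that solutions whose sum vanishes form an overdetermined elliptic system. Such a system forces analyticity in time, even when its coefficients are only continuous in space. Perturbations with overlapping characteristic sets are first merged into one by an algebraic argument. High frequencies are handled by a form of the localisation principle for H-measures \cite{Ger,Tar}, which we prove up to the boundary of the observation region.

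Section 2 deals with finite systems. The weak inequality comes first, then the strong one, and then the case of unrelated initial data. Section 3 contains the results and the counterexample for infinite systems. Some open problems are collected at the end.

\section{Observation of the wave equation under finitely many perturbations}

\subsection{Weak observability}

Let $\Omega\subset\R^d$ be a bounded open set of class $C^1$. Let $\omega\subseteq\Omega$ be an open set whose boundary is contained in finitely many compact $C^1$ hypersurfaces. It may touch $\partial\Omega$. We put $Q=(0,T)\times\omega$ and $H=L^2(\Omega)\times H^{-1}(\Omega)$, and consider the system
\begin{equation}\label{system}
\begin{aligned}
P_0u_0=\partial_t^2u_0-\dv(\mA(x)\nabla u_0)&=0 &&\text{in }\R\times\Omega,\\
P_ju_j&=0 &&\text{in }Q,\quad j=1,\dots,m,\\
u_0&=0 &&\text{on }\R\times\partial\Omega,\\
(u_0,\partial_tu_0)(0)&=\beta=(\beta_0,\beta_1)\in H .
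\end{aligned}
\end{equation}
The matrix field $\mA$ is real, symmetric, positive definite and continuous on $\overline\Omega$, and $\lA$ is the Dirichlet realisation of $-\dv(\mA\nabla)$. The measured quantity is
\[
y=\theta_0u_0+\theta_1u_1+\dots+\theta_mu_m\quad\text{on }Q,
\]
with fixed non-zero weights $\theta_j$.

All coefficients are independent of $t$. We call an operator \emph{admissible} if it is of one of the following two kinds.
\begin{itemize}
\item[(E)] An evolution operator $P=\sum_{l=0}^kr_l(x)\partial_t^l-\dv(\mB(x)\nabla)$, $k\ge1$, with coefficients continuous on $\overline\omega$. Here $\mB$ is real, symmetric and positive definite, the $r_l$ are complex, and $r_k$ has no zeros.
\item[(S)] Any differential operator of positive order in $(t,x)$ whose coefficients are smooth near $\overline\omega$.
\end{itemize}
The space of solutions of $Pv=0$ in $L^2(Q)$ is denoted by $\lN(P)$. For kind (S) these are distributional solutions. For kind (E) we write $v[\phi]=\int\phi(t)v(t,\cdot)\,dt$ and require
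\[
v[\phi]\in H^1_{\rm loc}(\omega),\qquad \dv(\mB\nabla v[\phi])=\sum_l(-1)^lr_l\,v[\phi^{(l)}],\qquad\phi\in C_c^\infty(0,T).
\]
We shall use Caccioppoli's inequality, in $L^2$ norms,
\begin{equation}\label{cacc}
\|\chi\nabla f\|^2\le C\big(\|f\nabla\chi\|^2+\|\chi f\|\,\|\chi\dv(\mB\nabla f)\|\big),
\end{equation}
where $\chi$ is a real cut-off function. It shows that $\lN(P)$ is closed in $L^2(Q)$. The function $u_0[\phi]$ lies in the domain of every power of $\lA$. In particular it lies in $H^1_0(\Omega)$, so for this function the support of $\chi$ may cross $\partial\Omega$.

The principal symbol $p(x,\tau,\xi)$ is obtained by substituting $(\tau,\xi)$ for $(\partial_t,\nabla)$ in the terms of highest total order. Two operators are \emph{separated at} $x$ if their principal symbols at $x$ have no common zero in $\R^{1+d}\setminus\{0\}$. Our basic assumptions are the following.
\begin{itemize}
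\item[(H1)] There is $C$ such that $\|\beta\|_H\le C\|u_0\|_{L^2(Q)}$ for all $\beta\in H$.
\item[(H2)] Each $P_j$, $j\ge1$, is admissible and separated from $P_0$ at every point of $\overline\omega$.
\end{itemize}

With a cut-off function inserted in the integral, the next lemma is the consequence of the localisation principle used in \cite{L}. We need it without a cut-off, because waves can concentrate on $\partial\omega$.

\begin{lemma}\label{orth}
Let $P$ be admissible and separated from $P_0$ on $\overline\omega$. If $\beta^n\rightharpoonup0$ in $H$ and $(v^n)$ is bounded in $\lN(P)$, then $\int_Qu_0^n\,\overline{v^n}\,dx\,dt\to0$.
\end{lemma}

\begin{proof}
Let $q$ be the order of $P$, and fix a real $\eta\in C_c^\infty(0,T)$. For $\beta\in H$, $v\in\lN(P)$ and $\lambda\in\R$ set
\begin{align*}
f_\lambda&=u_0[\eta e^{-i\lambda t}],& F_\lambda&=\sum_{l\le2}|u_0[\eta^{(l)}e^{-i\lambda t}]|,\\
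g_\lambda&=v[\eta e^{-i\lambda t}],& G_\lambda&=\sum_{l\le q}|v[\eta^{(l)}e^{-i\lambda t}]|,
\end{align*}
and extend $f_\lambda,F_\lambda$ by zero outside $\Omega$. We shall show that for each $\eps>0$ there is $\Lambda$, independent of $\beta$ and $v$, such that
\begin{equation}\label{high}
\Big|\int_\omega f_\lambda\overline{g_\lambda}\,dx\Big|\le\eps\|F_\lambda\|_{L^2(\Omega)}\|G_\lambda\|_{L^2(\omega)},\qquad|\lambda|\ge\Lambda .
\end{equation}

\emph{Step 1: blow-up.} Take any sequence of solutions, frequencies $\lambda_n\to\pm\infty$, points $z_n\to x_*$ in $\overline\Omega$, and a radius $M\ge1$. Pass to the variable $|\lambda_n|(x-z_n)$, and normalise the solutions so that $F_{\lambda_n}$ and $G_{\lambda_n}$ have norm one in $L^2(B_M)$. Call the rescaled functions $f^n,g^n$. We pass to subsequences freely and write $D=-i\nabla$.

Suppose that $B(z_n,M/|\lambda_n|)\subset\omega$. Then $g^n\rightharpoonup g$ in $L^2(B_M)$, and we claim that
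\begin{equation}\label{limit}
p(x_*,\pm1,D)g=0\quad\text{in }B_M .
\end{equation}
Indeed, $(\partial_t^lv)[\eta e^{-i\lambda t}]=(i\lambda)^lg_\lambda+O(|\lambda|^{l-1}G_\lambda)$ pointwise for $l\le q$. Divide the equation by $|\lambda_n|^q$. For kind (S) the rescaled coefficients converge with all derivatives, which gives \eqref{limit}. For kind (E) they converge uniformly. If $k\le2$, then $\nabla g^n$ is bounded in $L^2_{\rm loc}$ by \eqref{cacc}, and we can pass to the limit. If $k\ge3$, then \eqref{cacc} gives $\nabla g^n=O(|\lambda_n|^{(k-2)/2})$ in $L^2_{\rm loc}$. The elliptic term carries the factor $|\lambda_n|^{2-k}$, so it disappears and $r_k(x_*)g=0$. This is again \eqref{limit}.

For $f^n$ the balls need no restriction. By \eqref{cacc} the sequence is bounded in $H^1_{\rm loc}(B_M)$, so it converges strongly in $L^2_{\rm loc}(B_M)$ to some $f\in H^1_{\rm loc}(B_M)$. The rescaled sets $\Omega$ converge to a set $\Pi$, which is $\R^d$ or a half-space with $0\in\overline\Pi$. The limit $f$ vanishes outside $\Pi$ and solves $p_0(x_*,1,D)f=0$ in $B_M\cap\Pi$.

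Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and put $\chi_M=\chi(\cdot/M)$. The commutator $[p(x_*,\pm1,D),\chi_M]g$ is a combination of terms $\partial^\alpha(g\,\partial^\gamma\chi_M)$ with $|\alpha|<q$ and $|\gamma|\ge1$. Hence \eqref{limit} gives
\begin{equation}\label{comm}
\|p(x_*,\pm1,D)(\chi_Mg)\|_{H^{-q}}\le CM^{-1}\|g\|_{L^2(B_M)}.
\end{equation}
The same estimate, with $q=2$, holds for solutions of $p_0(x_*,1,D)f=0$ in $B_M$.

\emph{Step 2: the interior.} By separation for bounded $\xi$, and by ellipticity of $\mA$ for large $\xi$,
\[
1\le C\big(\langle\xi\rangle^{-2}|p_0(x,\pm1,\xi)|+\langle\xi\rangle^{-q}|p(x,\pm1,\xi)|\big),\qquad x\in\overline\omega,\ \xi\in\R^d.
\]
For balls contained in $\omega$, Plancherel's theorem and \eqref{comm} thus give $|\int\chi_M^2f\bar g|\le C_1/M$, with $C_1$ independent of $M$. Put $r=M/|\lambda|$. Arguing by contradiction with Step 1, we find that for large $|\lambda|$, all solutions and all balls $B(z,r)\subset\omega$,
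\[
\Big|\int\chi^2\Big(\frac{x-z}r\Big)f_\lambda\overline{g_\lambda}\,dx\Big|\le\frac{2C_1}M\|F_\lambda\|_{L^2(B(z,r))}\|G_\lambda\|_{L^2(B(z,r))}.
\]
Integrate over these $z$ and divide by $r^d\int\chi^2$. We obtain
\begin{equation}\label{interior}
\Big|\int_\omega\Theta f_\lambda\overline{g_\lambda}\,dx\Big|\le\frac CM\|F_\lambda\|_{L^2(\Omega)}\|G_\lambda\|_{L^2(\omega)},
\end{equation}
where $0\le\Theta\le1$, and $\Theta=1$ at distance greater than $2r$ from $\partial\omega$.

\emph{Step 3: the boundary layer.} Let $E_\lambda$ be the closed $2r$-neighbourhood of one of the hypersurfaces covering $\partial\omega$. Apply Step 1 to $f_\lambda$ with a large radius $L$ in place of $M$. Inside $B_L$ the rescaled sets $E_{\lambda_n}$ eventually lie in a fixed slab $\Sigma$ of width $5M$.

If $\Pi$ is a half-space, extend $f|_\Pi$ oddly across $\partial\Pi$, using the reflection that is orthogonal for the scalar product $\mA(x_*)^{-1}$. In either case we get a solution $\tilde f$ on a full ball $B_{2cL}$, with $|f|\le|\tilde f|$ and $\|\tilde f\|_{L^2}\le\sqrt2$. Here $c\in(0,1/2)$ depends only on $\mA$.

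Let $h=\chi_{2cL}\tilde f$, and let $h_1$ be the part of $h$ with frequencies in
\[
Z=\{\xi:|p_0(x_*,1,\xi)|\le L^{-1/2}\}.
\]
Outside $Z$ we have $1\le CL^{1/2}\langle\xi\rangle^{-2}|p_0|$, so \eqref{comm} gives $\|h-h_1\|_{L^2}\le CL^{-1/2}$. Every line meets $Z$ in a set of length at most $CL^{-1/4}$. Apply the Cauchy--Schwarz inequality in the frequency normal to $\Sigma$, and Plancherel's theorem in the others. This gives $\|h_1\|^2_{L^2(\Sigma)}\le CML^{-1/4}$. Therefore $\|f\|^2_{L^2(\Sigma\cap B_{cL})}\le C_2ML^{-1/4}$, with $C_2$ independent of $M$ and $L$.

By contradiction, for large $|\lambda|$, all solutions and all $z\in\overline\Omega$,
\[
\|f_\lambda\|^2_{L^2(E_\lambda\cap B(z,cL/|\lambda|))}\le2C_2ML^{-1/4}\|F_\lambda\|^2_{L^2(B(z,L/|\lambda|))}.
\]
Cover $\overline\Omega$ by the smaller balls so that the larger ones have bounded overlap. Summation yields $\|f_\lambda\|^2_{L^2(E_\lambda)}\le CML^{-1/4}\|F_\lambda\|^2_{L^2(\Omega)}$. Together with \eqref{interior} this proves \eqref{high}, if we choose first $M$, then $L$, and then $\Lambda$.

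\emph{Step 4: conclusion.} Write $\int_Q\eta^2u_0^n\overline{v^n}$ as an integral in $\lambda$ by Plancherel's theorem. By \eqref{high} the range $|\lambda|\ge\Lambda$ contributes at most $C_\eta\eps$. For fixed $\lambda$ the map $\beta\mapsto f_\lambda$ is bounded into $H^1_0(\Omega)$, hence compact into $L^2(\Omega)$. So the contribution of $|\lambda|\le\Lambda$ tends to zero by dominated convergence, and $\int_Q\eta^2u_0^n\overline{v^n}\to0$. Finally $\|(1-\eta^2)u_0^n\|_{L^2(Q)}\le C\|1-\eta^2\|_{L^2(0,T)}$, which can be made arbitrarily small.
\end{proof}

The weak inequality of \cite{L} now follows in our setting.

\begin{proposition}\label{weak}
Assume {\rm(H1)} and {\rm(H2)}, and let $K>0$. There is $C$ such that
\begin{equation}\label{weak-ineq}
\|\beta\|_H\le C\big(\|y\|_{L^2(Q)}+\|\beta\|_{H^{-1}\times H^{-2}}\big)
\end{equation}
for all solutions of \eqref{system} satisfying
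\begin{equation}\label{dom}
\|u_j\|_{L^2(Q)}\le K\|\beta\|_H,\qquad 2\le j\le m .
\end{equation}
\end{proposition}

\begin{proof}
Otherwise there are solutions with $\|\beta^n\|_H=1$, $\beta^n\rightharpoonup0$ and $y^n\to0$. By \eqref{dom} and the bound on $y^n$, all the sequences $(u_j^n)$ are bounded. Lemma \ref{orth} gives
\[
\theta_0\|u_0^n\|^2_{L^2(Q)}=\langle y^n,u_0^n\rangle-\sum_{j\ge1}\theta_j\langle u_j^n,u_0^n\rangle\longrightarrow0,
\]
contrary to (H1).
\end{proof}

\subsection{Averaged observability}

To remove the compact term we make one assumption on the mutual position of the perturbations.
\begin{itemize}
\item[(H3)] For each $x$ in a dense subset of $\omega$ and all $1\le i<j\le m$, the operators $P_i,P_j$ are separated at $x$, or they coincide near $x$, or both have smooth coefficients near $x$.
\end{itemize}
As in \cite{L}, we also relate the initial data. We call a closed subspace $\lX$ of $H\times\lN(P_1)\times\dots\times\lN(P_m)$ \emph{linked} if its elements $(\beta,u_1,\dots,u_m)$ satisfy \eqref{dom} with a common constant, and
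\begin{equation}\label{link}
y\in C^1([0,T);\mathcal D'(\omega)),\quad y(0)=\partial_ty(0)=0\quad\Longrightarrow\quad\beta_0=\beta_1=0\ \text{ on }\omega .
\end{equation}
The basic example consists of Dirichlet problems for wave equations with common initial data and $\sum\theta_j\ne0$. For $m=1$ both (H3) and \eqref{dom} are void.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}, and let $\lX$ be linked. Then there is a constant $C$ such that on $\lX$
\begin{equation}\label{strong}
\|\beta_0\|^2_{L^2}+\|\beta_1\|^2_{H^{-1}}\le C\int_0^T\!\!\int_\omega\Big|\sum_{j=0}^m\theta_ju_j\Big|^2dx\,dt .
\end{equation}
\end{theorem}

\begin{remark}\label{automatic}
Condition (H3) is automatic for smooth perturbations. It is also automatic for wave operators $\rho_j\partial_t^2-\dv(\mA\nabla)$ with continuous $\rho_j>0$. Indeed, outside the nowhere dense boundaries of the sets $\{\rho_i=\rho_j\}$, any two of them are separated or locally equal. The same is true of the operators $\partial_t^2-\dv(a_j\mA\nabla)$ with continuous $a_j>0$. To either family one can add an operator of kind (E) with $k=1$ and another with $k\ge3$, since their characteristic sets are $\{\xi=0\}$ and $\{\tau=0\}$.
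\end{remark}

The proof rests on two lemmas. The first uses the method of nested balls of Morrey and Nirenberg \cite{MN}, with derivatives taken in time only.

\begin{lemma}\label{analytic}
Let $V\subset\R^d$ be a ball. Let $R_0,\dots,R_\ell$ be admissible on $V$, all but at most one of kind {\rm(E)}, and pairwise separated at every point of $V$. Suppose that $w_i\in L^2((0,T)\times V)$ satisfy
\begin{equation}\label{over}
R_iw_i=0\quad(0\le i\le\ell),\qquad w_0+\dots+w_\ell=0 .
\end{equation}
Then $t\mapsto\int w_i(t,x)\psi(x)\,dx$ is real analytic on $(0,T)$ for every $\psi\in C_c^\infty(V)$.
\end{lemma}

\begin{proof}
In this proof balls and gradients refer to $z=(t,x)$, norms are $L^2$ norms, and $W=(w_0,\dots,w_\ell)$. Mollification and differentiation in $t$ preserve \eqref{over}. After mollification, the components of kind (E) and their time derivatives lie in $H^1_{\rm loc}$ by \eqref{cacc}. The same holds for the remaining component, since the sum is zero. We first treat such $W$.

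Fix a ball $U\Subset(0,T)\times V$ with centre $z_0$, and put $\eps=2^{-d-4}$. We claim that there are $r_0$ and $C$ such that every $H^1$ solution of \eqref{over} on a ball $B(z,r)\subset U$ with $r\le r_0$ satisfies
\begin{equation}\label{small}
\|\nabla W\|^2_{B(z,r/2)}\le\eps\|\nabla W\|^2_{B(z,r)}+Cr^{-2}\|W\|^2_{B(z,r)} .
\end{equation}
Otherwise take counterexamples with $C=n$, radii $r_n\to0$ and centres tending to $(t_*,x_*)$. After rescaling and normalising,
\[
\|\nabla W^n\|_{B_{1/2}}=1,\qquad\|\nabla W^n\|^2_{B_1}\le1/\eps,\qquad\|W^n\|_{B_1}\to0 .
\]
Let $R_i$ have order $q_i$ and principal symbol $\varrho_i$. It is a sum of terms $\partial^\alpha a\,\partial^\gamma$ with $|\alpha|\le q_i-1$, $|\gamma|\le1$ and $a$ continuous. In the rescaled equation the principal coefficients converge uniformly to constants, and the others to zero. Hence $\varrho_i(x_*,\partial)w_i^n\to0$ in $H^{1-q_i}(B_1)$. Take $\chi\in C_c^\infty(B_1)$ equal to one on $B_{1/2}$. As $W^n\to0$ in $L^2$, we also have
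\[
\varrho_i(x_*,\partial)(\chi w_i^n)\to0\quad\text{in }H^{1-q_i}(\R^{1+d}).
\]
By pairwise separation there is $c>0$ such that, for every $\zeta\ne0$, the bound $|\varrho_i(x_*,\zeta)|\ge c|\zeta|^{q_i}$ fails for at most one $i$. The corresponding component is minus the sum of the others, so
\[
|\zeta|\,|\widehat{\chi W^n}(\zeta)|\le C\sum_i|\zeta|^{1-q_i}\big|\varrho_i(x_*,\zeta)\widehat{\chi w_i^n}(\zeta)\big| .
\]
We use this for $|\zeta|\ge1$, and the $L^2$ convergence for $|\zeta|\le1$. It follows that $\chi W^n\to0$ in $H^1$. This contradiction proves \eqref{small}.

Write $U_s=B(z_0,s)$, and fix $R\le r_0$ with $U_R\subset U$. For $s+\delta\le R$ integrate \eqref{small}, with $r=\delta/2$, over $z\in U_{s+r/2}$. Since $2^{d+1}\eps=1/8$, we get
\[
\|\nabla W\|^2_{U_s}\le\tfrac18\|\nabla W\|^2_{U_{s+\delta}}+C\delta^{-2}\|W\|^2_{U_{s+\delta}} .
\]
Iterate with the steps $\delta/2,\delta/4,\dots$. The series $\sum8^{-i}4^i$ converges, and so
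\[
\|\nabla W\|_{U_s}\le C\delta^{-1}\|W\|_{U_{s+\delta}} .
\]
Apply this to $\partial_t^{n-1}W,\dots,\partial_tW,W$, with $\delta=R/(2n)$. The result is
\[
\|\partial_t^nW\|_{U_{R/2}}\le(2Cn/R)^n\|W\|_{U_R}\le(2eC/R)^n\,n!\,\|W\|_{U_R}.
\]
These bounds persist when the mollification is removed. A partition of unity in $x$ completes the proof.
\end{proof}

Operators with variable coefficients do not commute, so their product need not annihilate a sum of solutions. The second lemma provides a substitute on some ball. Baire's theorem reduces it to the classical comparison of good filtrations (cf.~\cite{Cou}), which we write out.

\begin{lemma}\label{annih}
Let $P_1,\dots,P_\ell$ have smooth, time independent coefficients on a non-empty open set $V$, and principal symbols $p_1,\dots,p_\ell$. There are a ball $V'\subset V$, an integer $N\ge1$ and an operator $R$ with smooth, time independent coefficients on $V'$, such that $R$ is a left multiple of every $P_j$ and has principal symbol $(p_1\cdots p_\ell)^N$.
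\end{lemma}

\begin{proof}
The rational constants, the coefficients and all their derivatives generate a countable ring $\mathcal R$. By Baire's theorem some $x_0\in V$ lies on the boundary of none of the sets $\{a=0\}$, $a\in\mathcal R$. Thus every $a\in\mathcal R$ either vanishes near $x_0$ or has $a(x_0)\ne0$. The germs at $x_0$ of the quotients $a/b$, with $a,b\in\mathcal R$ and $b(x_0)\ne0$, therefore form a field $\mathbb K$. It is closed under differentiation.

Let $\lE$ be the ring of differential operators in $(t,x)$ with coefficients in $\mathbb K$, and $\lE_l$ the set of those of order at most $l$. The associated graded ring is $\mathbb K[\tau,\xi]$. Consider the left module $\lM=\bigoplus_j\lE/\lE P_j$ and its element $e=(1,\dots,1)$. Let $\lM_l$ be the image of $(\lE_l)^\ell$ in $\lM$.

Put $P=P_1\cdots P_\ell$, and let $q$ be the sum of the orders. For $X\in\lE_l$, the operators $PX$ and $X(\prod_{i\ne j}P_i)P_j$ differ by an element of $\lE_{l+q-1}$. Hence
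\begin{equation}\label{drop}
P\lM_l\subset\lM_{l+q-1}.
\end{equation}

Filter $\lM'=\lE e$ by $\lM'_l=\lM'\cap\lM_l$. Then $\gr\lM'$ is a submodule of the finitely generated $\mathbb K[\tau,\xi]$-module $\gr\lM$. By Hilbert's basis theorem it is generated by the classes of finitely many elements $Y_ie\in\lM'_{l_i}$, $l_i\ge0$. Induction on $l$ gives
\[
\lM'_l=\sum_i\lE_{l-l_i}Y_ie\subset\lE_{l+b}\,e,
\]
where $b\ge0$ bounds the orders of the $Y_i$.

Take $N=b+1$. By \eqref{drop}, $P^Ne\in\lM'_{N(q-1)}\subset\lE_{Nq-1}e$. So $P^Ne=Ze$ for some $Z$ of order less than $Nq$. The operator $R=P^N-Z$ has the required symbol, and $Re=0$ means that $R\in\lE P_j$ for all $j$. These identities involve finitely many germs, so they hold on a ball around $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{strong} fails. Then there are elements of $\lX$ with $\|\beta^n\|_H=1$ and $y^n\to0$. They form a bounded sequence, as in Proposition \ref{weak}. A subsequence converges weakly to some $(\beta,u_1,\dots,u_m)\in\lX$ with $y=0$. The embedding $H\subset H^{-1}\times H^{-2}$ is compact, so \eqref{weak-ineq} gives $\beta\ne0$. By \eqref{link}, $\beta$ vanishes on $\omega$. We shall prove that $u_0=0$ on $Q$, which contradicts (H1).

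Take any non-empty open subset of $\omega$, and in it a point $x_0$ as in (H3). Let $J$ be the set of $j\ge1$ for which $P_j$ has smooth coefficients near $x_0$. Separation is an open condition, so the alternatives in (H3) persist on a small ball $V$ around $x_0$.

The operators with indices outside $J$ are of kind (E). Whenever several of them coincide on $V$, we add up the corresponding terms $\theta_ju_j$. If $J\neq\emptyset$, Lemma \ref{annih} provides a smaller ball $V'$ and an operator $R$ that annihilates $\sum_{j\in J}\theta_ju_j$ on $(0,T)\times V'$. Its characteristic set is the union of those of the $P_j$, $j\in J$. If $J=\emptyset$, we take $V'=V$.

By (H2) and (H3), the relation $y=0$ is now a system of the form \eqref{over} with pairwise separated operators, and $w_0=\theta_0u_0$. By Lemma \ref{analytic} the function $t\mapsto\int u_0\psi\,dx$ is analytic on $(0,T)$ for each $\psi\in C_c^\infty(V')$. It vanishes for small $t$, because $\beta=0$ on $\omega$ and the speed of propagation is finite. Hence $u_0=0$ on $(0,T)\times V'$.

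For $\phi\in C_c^\infty(0,T)$ the function $u_0[\phi]$ thus vanishes on a dense open subset of $\omega$. It remains to see that it is continuous. The bound $\|e^{-s\lA}\|_{L^2\to L^\infty}\le Cs^{-d/4}$ (see \cite{Dav}) gives $D(\lA^n)\subset L^\infty$ for $n>d/4$. So $\lA u_0[\phi]$ is bounded. By the De Giorgi--Nash theorem \cite[Theorem 8.22]{GT}, an $H^1$ solution of a uniformly elliptic equation in divergence form with a bounded right hand side is continuous. Therefore $u_0=0$ on $Q$.
\end{proof}

\begin{corollary}\label{control}
Assume {\rm(H1)}. Let $\mA_0=\mA$, and let $\mA_1,\dots,\mA_m$ be real symmetric positive definite fields, continuous on $\overline\Omega$, with $\mA_j-\mA$ definite at every point of $\overline\omega$. Suppose that $\mA_1,\dots,\mA_m$ are all smooth in $\omega$, or all of the form $a_j(x)\mA$. Let $\theta_j>0$ and $\sum\theta_j=1$. Then for all initial states and every target in $H^1_0(\Omega)\times L^2(\Omega)$ there is one control $f\in L^2(Q)$ such that the solutions of the Dirichlet problems
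\[
\partial_t^2z_j-\dv(\mA_j\nabla z_j)=1_\omega f,\qquad j=0,\dots,m,
\]
have the average $\sum\theta_j(z_j,\partial_tz_j)(T)$ equal to the target.
\end{corollary}

\begin{proof}
By duality and time reversal, the claim is equivalent to \eqref{strong} for the Dirichlet solutions with common data $\beta$. These form a linked space. Definiteness of $\mA_j-\mA$ gives (H2), and Remark \ref{automatic} gives (H3).
\end{proof}

\begin{remark}
We compare the theorem with earlier results.
\begin{itemize}
\item Theorem 2.2 of \cite{L} corresponds to $m=1$ and $P_1=\partial_t^k+c(x)\lA$. When $c$ has no zeros, division by $c$ turns this operator into one of kind (E). Already for $m=1$ our theorem removes the proportionality of the elliptic parts, which in \cite[Remark 3]{L} is achieved for analytic coefficients. The idea of combining analyticity with the finite speed of propagation comes from that remark.

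\item The statement in \cite{L} allows $\mA$ to depend on time and puts no condition on the boundaries. We do not cover that generality. Example \ref{timedep} shows that Theorem \ref{main} is false for time dependent perturbations.

\item In (H2) the set $\overline\omega$ cannot be replaced by $\omega$, and the separation hypothesis in \cite[Theorem 2.2]{L} should be read accordingly. Let $\omega=\Omega$ be the unit disc, $\mA=I$, $b=\exp(-1/(1-|x|^2))$ and $P_1=\partial_t^2-(1+b)\Delta$. Give $u_1$ Dirichlet conditions and the data $-(1+b)\beta$. Then $y=u_0+u_1$ has the data $-b\beta$, so \eqref{link} holds. Take $u_0=e^{i\lambda_nt}\varphi_n$, where $\varphi_n$ is the normalised mode $J_n(\lambda_nr)e^{in\vartheta}$ and $\lambda_n$ is the first positive zero of $J_n$. These modes decay faster than any power of $n$ on $r\le1-n^{-1/2}$, so $\lambda_n^2\|b\varphi_n\|_{L^2}\to0$. As $P_1y=\lambda_n^2bu_0$, we get $y\to0$, while $\|\beta\|_H\ge1$.

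\item Corollary \ref{control} extends the averaged control result of \cite{LZ} from two equations to any finite number. The control time is that of the main equation, however slow the others are.

\item Niu \cite{Niu} studies the stronger property of simultaneous controllability for smooth ordered metrics, each satisfying the geometric control condition of \cite{BLR}. He obtains it up to a finite dimensional space, and shows that the uniqueness property of eigenfunctions needed to remove this space can fail. By Corollary \ref{control} there is no such obstruction for the average.
\end{itemize}
\end{remark}

\subsection{Unrelated initial data}

For one perturbation we can decide exactly when the link is needed. The argument is the compactness-uniqueness method of \cite{BLR}, applied to the main component alone.

\begin{proposition}\label{nolink}
Let $m=1$, and assume {\rm(H1)} and {\rm(H2)}. Inequality \eqref{strong} holds for all $\beta\in H$ and all $u_1\in\lN(P_1)$ if and only if $\lN(P_1)$ contains the restriction of no wave $e^{i\lambda t}\varphi$ with $\lA\varphi=\lambda^2\varphi$, $\varphi\ne0$.
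\end{proposition}

\begin{proof}
Such a wave can be cancelled by $u_1$, so the condition is necessary.

For $T'\le T$ let $N(T')$ be the closed space of those $\beta$ for which $u_0$ solves $P_1u_0=0$ on $(0,T')\times\omega$. Since $\int_{T'}^T\|u_0\|^2_{L^2}dt\le C(T-T')\|\beta\|_H^2$, (H1) holds for all $T'$ close to $T$. For these $T'$, Lemma \ref{orth} with $v^n=u_0^n$ shows that $N(T')$ contains no infinite orthonormal sequence. These finite dimensional spaces decrease to $N(T)$ as $T'\uparrow T$, so $N(T')=N(T)$ for some $T'<T$. Hence $N(T)$ is invariant under forward time translations.

If $N(T)$ is not trivial, it contains an eigenvector of the wave group, which gives an excluded wave. If it is trivial, the first paragraph of the proof of Theorem \ref{main} yields \eqref{strong}, because the non-zero limit $\beta$ found there belongs to $N(T)$.
\end{proof}

For $P_1=c(x)^{-1}\partial_t^k+\lA$ an excluded wave satisfies $(c-(i\lambda)^{k-2})\varphi=0$ on $\omega$. By (H1), $\varphi$ does not vanish identically there. So the relation between the initial data assumed in \cite[Theorem 2.2]{L} is superfluous if $k=2$, and also if $k$ is odd and $c$ is real. For constant coefficients, estimates without such a relation are due to Zuazua \cite{Z}.

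\section{Observation of the wave equation under infinitely many perturbations}

\subsection{General parameter sets}

Let $\mu$ be a probability measure on a set of parameters $\sigma$. For each $\sigma$ let $P_\sigma$ be admissible and separated from $P_0$ on $\overline\omega$. The separation need not be uniform in $\sigma$, and nothing like (H3) is assumed. Let $u_\sigma=S_\sigma\beta$, where the operators $S_\sigma:H\to\lN(P_\sigma)$ are bounded, linear and strongly measurable in $\sigma$, with $\int\|S_\sigma\|\,d\mu<\infty$.

\begin{theorem}\label{generic}
Assume {\rm(H1)}. There is a set $\Xi\subset(0,1)$, with no accumulation point in $(0,1]$, such that for every $\theta\in(0,1]\setminus\Xi$
\[
\|\beta\|_H^2\le C_\theta\int_0^T\!\!\int_\omega\Big|\theta u_0+(1-\theta)\int u_\sigma\,d\mu(\sigma)\Big|^2dx\,dt,\qquad\beta\in H .
\]
\end{theorem}

\begin{proof}
Put $O\beta=u_0|_Q$ and $S=\int S_\sigma\,d\mu$. If $\beta^n\rightharpoonup0$ and $(\gamma^n)$ is bounded in $H$, then Lemma \ref{orth} and dominated convergence give $\langle S\gamma^n,O\beta^n\rangle\to0$. The choice $\gamma^n=S^*O\beta^n$ shows that $S^*O$ is compact, and hence so is $O^*S$. By (H1) the operator $G=O^*O$ is invertible. Therefore
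\[
O^*\big(\theta O+(1-\theta)S\big)=G\big(\theta I+(1-\theta)G^{-1}O^*S\big)
\]
is invertible, unless $\theta<1$ and $-\theta/(1-\theta)$ is an eigenvalue of the compact operator $G^{-1}O^*S$. Let $\Xi$ be the set of such $\theta$. For all other $\theta$ the operator $\theta O+(1-\theta)S$ is bounded below.
\end{proof}

Weights close to one correspond to the perturbative regime of \cite{LohZ}. When only a constant factor in the velocity is uncertain, there are no exceptional weights.

\begin{proposition}\label{atom}
Let $\mu$ be a probability measure on a compact interval in $(0,\infty)$. Let $u_\sigma$ solve $\partial_t^2u_\sigma+\sigma\lA u_\sigma=0$ with the data $\beta$, and put $y=\int u_\sigma\,d\mu$.
\begin{itemize}
\item[a)] If {\rm(H1)} holds and $\mu(\{1\})>0$, then $\|\beta\|_H\le C\|y\|_{L^2(Q)}$.
\item[b)] If $\mu$ has no atoms, this inequality fails for every $T$.
\end{itemize}
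\end{proposition}

\begin{proof}
a) By the preceding proof, $\beta\mapsto O^*y$ is the sum of an invertible operator and a compact one. So it suffices to show that $y=0$ on $Q$ implies $\beta=0$. Taking $t=0$, we first get $\beta=0$ on $\omega$. The moments $y_n=\int\sigma^{-n}u_\sigma\,d\mu$ satisfy $\partial_t^2y_{n+1}=-\lA y_n$, and their initial data are multiples of $\beta$. As $\lA$ is local, induction gives $y_n=0$ on $Q$ for all $n$. The indicator function of $\{1\}$ is a bounded pointwise limit of polynomials in $1/\sigma$. Hence the solution with $\sigma=1$ vanishes on $Q$, and $\beta=0$ by (H1).

b) Let $\beta^n\rightharpoonup0$. For $\sigma\ne\sigma'$, Lemma \ref{orth} gives $\langle u^n_\sigma,u^n_{\sigma'}\rangle_{L^2(Q)}\to0$. The diagonal is $\mu\otimes\mu$-null, so $\|y^n\|^2_{L^2(Q)}\to0$ by dominated convergence. Thus $\beta\mapsto y$ is compact.
\end{proof}

Any atom can be moved to $\sigma=1$ by rescaling time. Under (H1), this family is therefore observable in average in some time if and only if $\mu$ has an atom. For Schr\"odinger equations with absolutely continuous laws, the analogue of b) is in \cite{BE}.

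\subsection{Infinite discrete setting}

We now show that Theorem \ref{main} does not extend to countably many components, and that the set $\Xi$ can be non-empty. Throughout this subsection
\[
\Omega=(-50,50),\qquad\omega=(0,1),\qquad T=12 .
\]

\begin{theorem}\label{counter}
Let $k\ge2$ and $0<\eps<1/2$. There exist
\begin{itemize}
\item a smooth operator $P_0=\partial_t^2-\partial_x(a\,\partial_x)$ that satisfies {\rm(H1)}, with $a=1/25$ on $\overline\omega$,
\item smooth operators $P_j=c_j^{-1}\partial_t^2-\partial_x(c_j\partial_x)$, $j\ge1$, with $\|c_j-1\|_{C^{k-1}}\le\eps$,
\item positive weights with $\sum_{j\ge0}\theta_j=1$, and non-zero data $\beta\in C_c^\infty(\Omega)^2$,
\end{itemize}
such that the Dirichlet solutions with the common data $\beta$ satisfy $\sum_{j\ge0}\theta_ju_j=0$ on $Q$.
\end{theorem}

On $\omega$ the main velocity is $1/5$ and all the others exceed $1/2$. The solution operators $H\to L^2((0,T)\times\Omega)$ are uniformly bounded, since the $c_j$ are uniformly Lipschitz. So the system satisfies the hypotheses under which the weak inequality is stated in \cite[Proposition 2.4]{L}.

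The construction writes an arbitrary smooth function as a sum of travelling waves of almost equal speeds. The phenomenon is reminiscent of Boman's non-uniqueness example for weighted Radon transforms \cite{Bom}.

\begin{lemma}\label{decomp}
Let $k\ge2$ and $0<\delta<1$. Let $W(s,x)$ be real, smooth, $2\pi$-periodic in $x$ and zero for $s\le3$. There are real smooth functions $f_j$, supported in $[3,15]$, and $\psi_j$, such that $\sum\|f_j\|_{C^k}<\infty$, $\|\psi_j\|_{C^k}\le\delta$ and
\[
W(s,x)=\sum_jf_j(s-\psi_j(x)),\qquad s\le12 .
\]
\end{lemma}

\begin{proof}
Put $\nu(x)=(\cos x,\sin x,0)$, and let $dS$ be the normalised area measure on the unit sphere of $\R^3$. The variable $z\cdot\nu$ is uniformly distributed on $[-1,1]$. By symmetry about the axis $\nu$, for continuous $\Phi$ and $0<\alpha\le1$,
\[
2\int(z_1+iz_2)\,\Phi(\alpha z\cdot\nu(x))\,dS(z)=\frac{e^{ix}}{\alpha^2}\int_{-\alpha}^\alpha r\Phi(r)\,dr .
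\]
Integrate over $\alpha\in(0,1)$ and add the value at $\alpha=1$. Since $1+\int_{|r|}^1\alpha^{-2}d\alpha=1/|r|$, we obtain a complex measure $\kappa$ on the closed unit ball, of total variation at most $4$, with
\begin{equation}\label{sphere}
\int\Phi(z\cdot\nu(x))\,d\kappa(z)=e^{ix}\int_{-1}^1\sgn(r)\Phi(r)\,dr .
\end{equation}

Fix a smooth $\eta(s)$ equal to one for $s\le12$ and to zero for $s\ge13$. Replacing $W$ by $\eta W$, we may assume that it is supported in $3\le s\le13$. Write $\|W\|$ for its $C^{2k+3}$ norm, and expand
\[
W=w_0(s)+\operatorname{Re}\sum_{n\ge1}w_n(s)e^{inx},\qquad\|w_n\|_{C^{k+1}}\le Cn^{-k-2}\|W\| .
\]
Set $\delta_n=\delta n^{-k}$ and $F_n(s)=-\delta_n\sum_{l\ge1}l\,w_n(s-l\delta_n)$. Then $F_n=0$ for $s\le3+\delta_n$, and
\[
2F_n(s)-F_n(s-\delta_n)-F_n(s+\delta_n)=\delta_nw_n(s).
\]
For $s\le15$ only indices $l\le12/\delta_n$ contribute, so there $\|F_n'\|_{C^k}\le C\delta^{-1}n^{-2}\|W\|$. By \eqref{sphere},
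\[
w_n(s)e^{inx}=\int F_n'\big(s-\delta_nz\cdot\nu(nx)\big)\,d\kappa(z).
\]
The phases $\delta_nz\cdot\nu(nx)$ and their first $k$ derivatives are bounded by $\delta$. The integrands vanish for $s\le3$. We cut $F_n'$ off between $14$ and $15$, which changes nothing for $s\le13$.

Now truncate the Fourier series, replace the integrals by Riemann sums, and take real parts. The term $w_0$ is given the phase zero. These approximations converge in $C^{2k+3}$ on $s\le13$. We thus get a finite sum $W'=\sum f_j(s-\psi_j(x))$, vanishing for $s\le3$, with
\[
\sum\|f_j\|_{C^k}\le C\delta^{-1}\|W\|,\qquad\|\eta(W-W')\|\le\tfrac12\|W\| .
\]
Repeat the procedure with $\eta(W-W')$ in place of $W$, and so on. The resulting finite sums together form the required series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{The main component.} Take a real $g\in C_c^\infty(-16,-2)$ with $g(x)=x$ on $[-15,-3]$, and put $\beta=(g,g')$. Choose a smooth $a>0$ with $a=1/25$ on $[-1,1]$ and $\int_{1<|x|<50}a^{-1/2}dx<1$. The travel time from either end of $\Omega$ to $\omega$ is less than $6=T/2$. This is the geometric control condition in one dimension, and it implies (H1) \cite{BLR}.

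By the finite speed of propagation, $u_0=0$ for $x\ge-0.1$ and $0\le t\le4.5$. Fix a real $\gamma\in C_c^\infty(-0.1,1.1)$ equal to one on $[0,1]$, and redefine $\gamma u_0$ to be zero for $t<0$. The function
\[
W(s,x)=-(\gamma u_0)(s+x,x),
\]
extended periodically in $x$, satisfies the assumptions of Lemma \ref{decomp}.

\emph{A wave with prescribed profile and phase.} Let $h,\psi$ be real and smooth, with $C^k$ norms at most $\delta$, and let $h$ be supported in $[3,15]$. For small $\delta$ we define a diffeomorphism $Y$ of $\R$, with inverse $X$, by
\[
X(r)=r+2h(-r)\quad(r\le-1),\qquad Y(x)=x+\gamma(x)\psi(x)\quad(x\ge-1).
\]
Both formulae give the identity near $-1$. Put $c=1/Y'$. Then $\|c-1\|_{C^{k-1}}\le C\delta$, and we fix $\delta$ so that $C\delta\le\eps$.

In the variable $r=Y(x)$ the equation $c^{-1}\partial_t^2u=\partial_x(c\,\partial_xu)$ becomes $\partial_t^2u=\partial_r^2u$. Since $c<2$, the solution with the data $\beta$ does not reach $\partial\Omega$ by the time $T$. For $x\ge-1$ and $0\le t\le T$, d'Alembert's formula gives
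\[
u=\frac12g(X(Y(x)-t))+\frac12\int_{Y(x)-t}^\infty g'(X(r))\,dr=\frac12\int_{Y(x)-t}^\infty g'(X(r))\big(1-X'(r)\big)\,dr .
\]
The last integrand equals $2h'(-r)$. Indeed, $X$ maps $[-15,-3]$ onto itself, $g'=1$ there, and both expressions vanish elsewhere. Hence
\begin{equation}\label{profile}
u(t,x)=h\big(t-x-\gamma(x)\psi(x)\big),\qquad x\ge-1,\quad 0\le t\le T .
\end{equation}

\emph{The superposition.} Take $f_j,\psi_j$ from Lemma \ref{decomp}, and discard the terms with $f_j=0$. Put $\alpha_j=\|f_j\|_{C^k}/\delta$, and let $c_j,u_j$ correspond to $h=f_j/\alpha_j$ and $\psi=\psi_j$. By \eqref{profile}, on $Q$ we have
\[
\sum_{j\ge1}\alpha_ju_j(t,x)=W(t-x,x)=-u_0(t,x).
\]
As $\sum\alpha_j<\infty$, normalising the sequence $1,\alpha_1,\alpha_2,\dots$ gives the weights. The sequence is infinite by Theorem \ref{main}.
\end{proof}

\begin{example}\label{timedep}
If a time dependent potential is allowed, two perturbations suffice. Take $\psi=0$ and a small profile $h$ that is positive on $(3,15)$. Let $P_\pm$ and $u_\pm$ be the operators and solutions constructed above from $\pm h$. For $t\le T$ the support of $\gamma u_0$ lies in $3.4\le t-x\le12.1$. So for small $\alpha>0$ the function $w=u_--\alpha\gamma u_0$ has no zeros on it. Put $b=\alpha P_-(\gamma u_0)/w$ on this support and $b=0$ elsewhere. Then $b$ is smooth, $(P_-+b)w=0$, and $w$ has the data $\beta$. By \eqref{profile}, $\alpha u_0+u_++w=0$ on $Q$.
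\end{example}

\section{Conclusion}

For time independent systems with linked data, an observable wave remains observable under finitely many separated perturbations, with no loss in the observation time. The perturbations may be arbitrary smooth operators, or wave operators whose speeds are continuous multiples of the main one. Infinitely many perturbations can hide a wave completely, but only for a discrete set of weights.

We do not know whether (H3) can be dropped for continuous coefficients. The first open case is that of two anisotropic wave perturbations whose characteristic cones cross each other. It would also be of interest to describe the infinite families that have no exceptional weights.

Moving observation regions and the Schr\"odinger equation as the main component are not covered. Our proof uses both the cylindrical shape of $Q$ and the finite speed of propagation.

\end{document}
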